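\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{lemdef}[equation]{Lemma/Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-aspherical equicritical strata]{Equicritical strata with three or more critical points are not aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of monic squarefree polynomials with $p$ critical points of prescribed multiplicities is a $K(\pi,1)$ if and only if $p\leq2$. This answers a question of Salter. Its fundamental groupoid is obtained from Krammer's groupoid of ball decompositions of a disk by adjoining one loop for each region. For $p\geq3$, rotating arcs in this groupoid produces a free abelian group of rank $p+\lfloor(p+1)/4\rfloor$, whereas the space is homotopy equivalent to a complex of dimension at most $p$.
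\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{fn62} Fox and Neuwirth proved that the monic squarefree polynomials of degree $n$ form a $K(\pi,1)$ for the braid group. Salter \cite{sal23}, \cite{sal25} divided this space into \emph{equicritical strata}. If $\kappa=(k_1,\ldots,k_p)$ is a partition of $n-1$, the stratum $\Poly_n[\kappa]$ consists of those $f$ for which $f'$ has $p$ distinct roots, of multiplicities $k_1,\ldots,k_p$. His Main Question in \cite{sal25} has two halves. What is the fundamental group of $\Poly_n[\kappa]$? Is $\Poly_n[\kappa]$ a $K(\pi,1)$?

There were reasons to expect a positive answer to the second half. If one allows $f$ to have multiple roots, the space becomes homotopy equivalent to a configuration space. If one requires the critical values to be distinct, it becomes, up to translation, a finite cover of a configuration space; see \cite{loo74}, \cite{cw91}. The stratum lies between these two aspherical spaces, and it is aspherical itself if $p\leq 2$. That case was studied by Huxford and Salter \cite{hs24}, who proved that for $p=2$ the monodromy to a braid group is not injective. As far as we know, asphericity had not been decided for any stratum with $p\geq3$.

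The question is a relative of the $K(\pi,1)$ conjecture for strata of differentials, because $df/f$ is a differential on the sphere with prescribed zeros and residues. Chen, Huang, Qiu and Yu \cite{chqy1}, \cite{chqy2} have recently found many strata in positive genus which are not aspherical. The strata of genus zero are aspherical, and the equicritical strata are slices of them.

Our main result, theorem~\ref{main}, says that $\Poly_n[\kappa]$ is never aspherical if $p\geq3$. Its fundamental group then contains a free abelian group of rank $p+\lfloor(p+1)/4\rfloor$, which is too large for a complex of dimension $p$. On the way we obtain a finite presentation, which is one answer to the first half of the question.

We phrase the proof in terms of a groupoid of Krammer \cite{kra08}. He replaced the pure braid group by a groupoid whose objects are the decompositions of a disk into polygons of prescribed perimeters, and whose generators rotate one arc by one step. We give a critical point of multiplicity $k$ a polygon of perimeter $2k+2$. A polynomial then has a decomposition, and moving its constant term around a critical value gives a loop attached to a polygon. Two such loops commute if their polygons are suitably far apart. By rotating an arc we bring different polygons apart in turn. The relations collected in this way imply one that holds for no local reason.

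In section~\ref{groupoid} we set up the groupoid and present it. Section~\ref{three} contains the calculation with three regions, and section~\ref{result} deduces the main theorem. In section~\ref{last} we say more about the case $p=3$.

\begin{remark}
We use Krammer's groupoid and its presentation, but not his theorem that it is Garside. The relation between horizontal strips and rotations of arcs (subsection~\ref{chambers}) is known from the theory of quadratic differentials \cite{bs15}, \cite{kq20}, \cite{bmqs24}. The proof of the presentation follows Zariski and van Kampen. The new step is section~\ref{three}. A reader who only wants a counterexample may take $p=3$ and skip subsections~\ref{presentation} and~\ref{subdisks}.
\end{remark}

\section{A groupoid for the stratum}\label{groupoid}

\subsection{Introduction}

We fix positive integers $\kappa=(k_1,\ldots,k_p)$ and put $n=1+\sum k_i$. We describe the fundamental groupoid of a finite cover of $\Poly_n[\kappa]$ by generators and relations. Paths and morphisms are multiplied from left to right.

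\subsection{The stratum}

Let $B$ be the space of $c=(c_1,\ldots,c_p)\in\cc^p$ with distinct coordinates and $\sum k_ic_i=0$. Its fundamental group is the pure braid group. Put
\[ F_c(z)=n\int_0^z\prod_i(\eta-c_i)^{k_i}\,d\eta,\qquad v_i=F_c(c_i). \]
The polynomial $F_c$ is monic, and it is \emph{centred}, that is, it has no term in $z^{n-1}$. Define
\[ X=\{(c,t)\in B\times\cc : t\neq v_i\text{ for all }i\}. \]
We think of $(c,t)$ as the polynomial $F_c-t$ with numbered critical points. Translation of the variable makes $X\times\cc$ a finite covering space of $\Poly_n[\kappa]$. So one of these spaces is aspherical if and only if the other is.

\begin{lemma}\label{basic}
{\rm(a).} $X$ is homotopy equivalent to a CW complex of dimension at most $p$.

{\rm(b).} The functions $v_1-t,\ldots,v_p-t$ are local coordinates on $B\times\cc$.
\end{lemma}

\begin{proof}
(a). $X$ is the complement of a hypersurface in $\cc^p$, hence a smooth affine variety of dimension $p$. Such a variety has the homotopy type of a CW complex of dimension at most $p$, by the theorem of Andreotti and Frankel \cite[theorem~7.2]{mil63}.

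(b). A tangent vector gives a variation $\dot f$ of $f=F_c-t$, of degree at most $n-2$, and
\[ \dot f'=-f'\sum_i\frac{k_i\dot c_i}{z-c_i}. \]
The variation of $v_i-t$ is $\dot f(c_i)$. If this vanishes for all $i$, then $\dot f$ has a zero of order at least $k_i$ at each $c_i$. As $\sum k_i=n-1$, we get $\dot f=0$, and the tangent vector is zero.
\end{proof}

The group $\cc^*$ acts on $X$ by $\alpha\cdot(c,t)=(\alpha c,\alpha^nt)$. The orbit of the unit circle is a central element of $\pi_1X$, which we call $\zeta$.

\begin{definition}\label{winding}
The \emph{winding numbers} of a loop in $X$ are the winding number $\lambda_i$ of $t-v_i$ and the winding number $\lambda_{ij}$ of $c_i-c_j$ about $0$. Elements of $\pi_1X$ are \emph{independent} if their vectors of winding numbers are linearly independent.
\end{definition}

Thus $r$ commuting independent elements generate a free abelian group of rank $r$. Note that $\lambda_{ij}(\zeta)=1$ for all $i\neq j$.

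\subsection{Decompositions}

Let $D$ be a disk with $p$ numbered punctures and with $2n$ vertices on its boundary. The vertices are coloured black and white alternately. The black ones are numbered \emph{clockwise} by $\zz/n$.

Following \cite{kra08}, an \emph{admissible decomposition} consists of $p-1$ non-crossing arcs between vertices which cut $D$ into polygons $R_1,\ldots,R_p$, called regions. The region $R_i$ is required to contain the $i$-th puncture and to have $2k_i+2$ sides. The pure braid group acts freely on the set $L$ of isotopy classes of admissible decompositions. Krammer's groupoid $G$ has the orbits in $L$ for objects and the orbits in $L\times L$ for morphisms. An object is just a decomposition of the unpunctured $2n$-gon into numbered regions, and we call it a \emph{decomposition}.

An arc is a diagonal of the union of its two regions. The \emph{elementary morphism} of this arc slides both of its ends counterclockwise along one side of the union. We call this one \emph{click}. By \cite[section~2]{kra08}, $G$ is presented by the elementary morphisms and an explicit finite list of elementary relations. (Krammer allows punctures of equal label to be permuted. Our $G$ is a finite cover of his, so the presentation lifts.)

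\begin{definition}
The \emph{support} of a region is the set of its black vertices. Two regions are \emph{apart} if their supports are disjoint.

Every arc has a black end and a white end, because all regions have an even number of sides. Of its two regions, the \emph{upper} one lies on the counterclockwise side of the black end. The other is the \emph{lower} one.
\end{definition}

Suppose that the union of the two regions of an arc has $2N$ sides. A click makes the lower region the upper one, without changing its support. Two clicks move both supports one place counterclockwise among the $N$ black vertices of the union. After $2N$ clicks we are back at the same decomposition. The resulting endomorphism, the \emph{full turn} of the arc, is a Dehn twist about the boundary of the union.

\begin{example}\label{fan}
Put $s_i=k_1+\cdots+k_i$. The \emph{standard fan} is the decomposition whose arcs join the black vertices $s_1,\ldots,s_{p-1}$ to the white vertex between $n-1$ and $0$. The support of $R_i$ is $\{s_{i-1},\ldots,s_i\}$. The regions $R_i$ and $R_{i+1}$ share an arc, with $R_i$ the upper one. If $|i-j|\geq2$ then $R_i$ and $R_j$ are apart.
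\end{example}

\subsection{Chambers}\label{chambers}

We identify $D$ with $\cc$ compactified by a circle of directions. The black vertices are the directions in which $z^n$ is positive, the white ones those in which it is negative, and the punctures are the $c_i$.

The \emph{star} of $c_i$ is the component of $F_c^{-1}(v_i+\rr)$ containing $c_i$. We call $c$ \emph{generic} if no star contains two critical points. The star of $c_i$ then consists of $2k_i+2$ \emph{legs}, which run from $c_i$ alternately to black and white vertices. We call $c$ \emph{ordered} if the numbers $\im v_i$ are distinct. An ordered point is generic.

\begin{lemdef}\label{chamber}
(a). A generic $c$ determines an admissible decomposition in which the vertices of $R_i$ are the ends of the legs of $c_i$. If $R_i$ is the upper and $R_j$ the lower region of an arc, then $\im v_i>\im v_j$.

(b). If $c$ is generic and $\im v_i=\im v_j$ with $i\neq j$, then $R_i$ and $R_j$ are apart.

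(c). The generic points with a given decomposition $d$ form a contractible open set $B_d$, called a \emph{chamber}. The fundamental groupoid of $B$, with the chambers for base points, is $G$.

(d). Consider a short path in $B$ through one non-generic point, at which $v_i$ and $v_j$ are the only critical values of equal imaginary part. Suppose that $v_i$ passes from above $v_j$ to below it, on its left. Then the path is the elementary morphism of an arc with upper region $R_i$ and lower region $R_j$. Every elementary morphism arises in this way.
\end{lemdef}

\begin{proof}
(a), (b). Near a vertex, $F_c$ has just one preimage of each far horizontal half-line of the appropriate sign. So two different legs at the same height cannot end at the same vertex.

The complement of the stars is swept out by preimages of horizontal lines, each running from a white vertex to a black one. Each of its components is mapped conformally onto a horizontal strip or half-plane. Each boundary line of a component consists of two legs of one star. There is one half-plane for each boundary edge of $D$. The stars and the strips form a tree, since the plane is simply connected, so there are $p-1$ strips. Choose a horizontal line in each strip. These are the arcs. Near a black vertex $\im F_c$ increases counterclockwise, which gives the last claim of (a). The first paragraph now gives (b).

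(c). To each arc attach the number $v_i-v_j$, where $R_i$ is its upper and $R_j$ its lower region. This maps $B_d$ to a product of $p-1$ upper half-planes. Conversely, given such numbers, glue strips and half-planes as $d$ prescribes. The result is a simply connected Riemann surface with a proper holomorphic map of degree $n$ to $\cc$, defined up to an additive constant. So it is a polynomial. Exactly one affine coordinate makes it monic and centred and puts the vertices in the right directions. Our map is therefore bijective, and it is a homeomorphism by lemma~\ref{basic}(b).

Given a path from $B_d$ to $B_{d'}$, drag the decomposition at its end back to its start. This gives a morphism from $d$ to $d'$. The homotopy classes of such paths and the set $G(d,d')$ are both torsors for the pure braid group, and the map between them is equivariant, so it is bijective.

(d). Just before the non-generic point there is a thin strip with $c_i$ on its upper and $c_j$ on its lower boundary. Let it run from the white vertex $W$ to the black vertex $V$. In the counterclockwise order of the vertices of $R_i\cup R_j$, let $V^+$ follow $W$ and let $W^+$ follow $V$. When $v_i$ drops below $v_j$, the leg of $c_i$ which went to $V$ passes below $c_j$ and goes to $V^+$. Likewise, the leg of $c_j$ which went to $W$ passes above $c_i$ and goes to $W^+$. No other leg changes its end. The new strip runs from $W^+$ to $V^+$ and still crosses the segment from $c_i$ to $c_j$ once. This is one click.

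Finally, the gluing in (c) still works if one of the numbers $v_i-v_j$ is negative real, its strip having height zero. For a general choice of the other numbers it gives a non-generic point of the required kind, for any given arc.
\end{proof}

\subsection{Loops}

Let $X_+\subset X$ be the set where $\re t>\re v_i$ for all $i$. The projection $X_+\to B$ is a homotopy equivalence, and the part of $X_+$ over a chamber is contractible. Let $\Pi$ be the fundamental groupoid of $X$ with these parts for base points. Its objects are the decompositions. The maps $X_+\to X\to B$ show that $G$ is a retract of $\Pi$, and we regard it as a subgroupoid.

Let $c\in B_d$ be ordered. We define a loop $g_i(c)\in\Pi(d,d)$ by keeping $c$ fixed and moving $t$. It starts far to the right, travels along the ray $v_i+\rr_{>0}$, circles $v_i$ counterclockwise, and returns the same way.

\begin{lemma}\label{commute}
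If $R_i$ and $R_j$ are apart, then $g_i(c)$ and $g_j(c)$ commute.
\end{lemma}

\begin{proof}
Join the rays of $v_i$ and $v_j$ by a vertical segment far to the right. This gives a path from $v_i$ to $v_j$ which meets no other critical value. Let $E$ be a thin open disk around it. The lifts of the path which start at $c_i$ pass close to the black vertices of $R_i$, and those which end at $c_j$ pass close to the black vertices of $R_j$. So $c_i$ and $c_j$ lie in different components $E_i$ and $E_j$ of $F_c^{-1}(E)$.

For $\alpha,\beta\in E$ choose diffeomorphisms $\phi_\alpha$ and $\psi_\beta$ of $\cc$ with compact support in $E$, such that $\phi_\alpha(v_i)=\alpha$ and $\psi_\beta(v_j)=\beta$. Let them depend smoothly on $\alpha$ and $\beta$, with $\phi_{v_i}=\psi_{v_j}=\mathrm{id}$. Define a map to be $\phi_\alpha\circ F_c$ on $E_i$, $\psi_\beta\circ F_c$ on $E_j$, and $F_c$ elsewhere. It is quasiregular. By the measurable Riemann mapping theorem with parameters \cite{ab60}, it equals $f_{\alpha\beta}\circ h_{\alpha\beta}$, where $f_{\alpha\beta}$ is a polynomial and $h_{\alpha\beta}$ is a quasiconformal homeomorphism with $h_{\alpha\beta}(z)=z+O(1/z)$ at infinity. Both depend continuously on $(\alpha,\beta)$.

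The polynomial $f_{\alpha\beta}$ is monic and centred, and it has distinct critical points $h_{\alpha\beta}(c_l)$ of multiplicities $k_l$. Its critical values are $\alpha$, $\beta$, and the other $v_l$, which lie outside $E$. So $(\alpha,\beta,t)\mapsto f_{\alpha\beta}-t$ is a continuous map
\[ \{(\alpha,\beta,t)\in E^3:t\neq\alpha,\ t\neq\beta\}\longrightarrow X. \]
The source fibres over the $t$-disk, with fibre a product of two punctured disks. Its fundamental group is therefore abelian. Both our loops come from it, with $(\alpha,\beta)=(v_i,v_j)$.
\end{proof}

\begin{lemdef}\label{relations}
The element $g_i(c)$ depends only on $d$ and $i$. We write it $g_i$ and call it the \emph{loop of the region} $R_i$. The following relations hold in $\Pi$.
\begin{itemize}
\item[(R1)] If $R_i$ and $R_j$ are apart, then $g_ig_j=g_jg_i$.
\item[(R2)] Let $a\colon d\to d'$ be the elementary morphism of an arc with upper region $R_i$ and lower region $R_j$. Write $g_l$ for the loops of $d$ and $g_l'$ for those of $d'$. Then
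\[ a\,g_i'\,a^{-1}=g_j^{-1}g_ig_j,\qquad a\,g_l'\,a^{-1}=g_l\quad(l\neq i). \]
\end{itemize}
\end{lemdef}

\begin{proof}
Follow the loops along a path in $B$ on which the critical values stay distinct. They only change when one critical value crosses the ray of another. Suppose that $v_i$ passes from above $v_j$ to below it, on its left. Then the loops other than $g_i$ are unchanged. So is the counterclockwise loop around both values, which is $g_ig_j$ before and $g_j'g_i'$ afterwards. Hence $g_i$ is replaced by $g_j^{-1}g_ig_j$. Any other crossing is of this kind or the reverse of one.

By lemma~\ref{basic}(b), two ordered points of $B_d$ are joined within $B_d$ by a path with finitely many crossings, one at a time. At each crossing the two regions are apart by \ref{chamber}(b). So the two loops commute by lemma~\ref{commute}, and nothing changes. This proves the first claim and (R1). Relation (R2) follows from \ref{chamber}(d).
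\end{proof}

We shall say that $a$ \emph{transports} a loop $g'$ at $d'$ to the loop $ag'a^{-1}$ at $d$. In these terms, a click replaces the pair (upper loop, lower loop) of its arc by
\begin{equation}\label{click}
(g,h)\longmapsto(h,\,h^{-1}gh),
\end{equation}
and it leaves the other loops alone. In particular, it preserves the product $gh$, and two clicks replace $g$ and $h$ by their conjugates $(gh)^{-1}g(gh)$ and $(gh)^{-1}h(gh)$.

\subsection{Presentation of $\Pi$}\label{presentation}

\begin{prop}\label{present}
The groupoid $\Pi$ is obtained from $G$ by adjoining the loops of the regions of all decompositions and imposing {\rm(R1)} and {\rm(R2)}. It is therefore presented by the elementary morphisms and the loops, subject to Krammer's elementary relations, {\rm(R1)} and {\rm(R2)}.
\end{prop}

\begin{proof}
Fix an ordered point $c\in B_d$. Let $\Phi$ be the fundamental group of $\cc\smallsetminus\{v_1,\ldots,v_p\}$, which is free on the $g_i(c)$. Let $B^\circ\subset B$ be the set where the $v_i$ are distinct, and $X^\circ$ its preimage in $X$. The projection $X^\circ\to B^\circ$ is a fibre bundle with a section in $X_+$. So $\pi_1X^\circ=\Phi\rtimes\pi_1B^\circ$.

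One passes from $\pi_1B^\circ$ to $\pi_1B$ by killing a meridian of each irreducible component of the hypersurface $B\smallsetminus B^\circ$. One passes from $\pi_1X^\circ$ to $\pi_1X$ by killing the same meridians, lifted to $X_+$.

By lemma~\ref{basic}(b), each component has a point at which $v_i=v_j$ for one pair $\{i,j\}$ and no other imaginary parts agree. Such a point is generic. Indeed, $\re F_c$ is monotone along a segment of a star between consecutive critical points, and the only two candidates have the same value. So $R_i$ and $R_j$ are apart there, by \ref{chamber}(b). Along the meridian, $v_i$ and $v_j$ circle each other once. It conjugates their two loops by their product and fixes the others. Making this action trivial amounts to making the two loops commute. Thus
\[ \Pi(d,d)=(\Phi/\mathcal N)\rtimes G(d,d), \]
where $\mathcal N$ is normally generated by these commutators, carried to $c$ along all paths in $B^\circ$.

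Let $\Pi^*$ be the groupoid described in the proposition. It maps to $\Pi$ by \ref{relations}. Killing the loops retracts it onto $G$, so $\Pi^*(d,d)=K\rtimes G(d,d)$, where $K$ is generated by all transported loops. By (R2), $K$ is already generated by the loops of $d$. We obtain surjections $\Phi\to K\to\Phi/\mathcal N$, and it remains to show that $\mathcal N$ dies in $K$.

Take a path in $B^\circ$, in general position, from $c$ to an ordered point near one of the points considered above. At each crossing the basis of $\Phi$ changes as in the proof of \ref{relations}. At a non-generic point this change is (R2). At a generic point it is trivial in $\Pi^*$ by (R1). So the final basis maps in $K$ to the transported loops of the final decomposition. The commutator in question then maps to $1$ by (R1).
\end{proof}

\subsection{Subdisks}\label{subdisks}

Let $d$ be a decomposition, and suppose that the regions $R_i$ with $i\in I$ together form a disk $D_I$. We call it a \emph{subdisk}. It is a polygon with alternately coloured vertices, of the sort that belongs to $(k_i)_{i\in I}$. Let $G_I$ and $\Pi_I$ be the corresponding groupoids.

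Extend each admissible decomposition of $D_I$ by the part of $d$ outside $D_I$. This defines a functor $G_I\to G$ which takes elementary morphisms to elementary morphisms. It respects the notions upper, lower and apart. By proposition~\ref{present} it extends to a functor $\Pi_I\to\Pi$ taking loops of regions to loops of regions. Let $\Gamma_I\subset\Pi(d,d)$ be the image of the group of endomorphisms of $d|D_I$. Let $\zeta_I\in\Gamma_I$ be the image of its central element $\zeta$.

\begin{lemma}\label{sub}
{\rm(a).} If $D_I\subset D_J$, then $\zeta_J$ commutes with $\Gamma_I$.

{\rm(b).} If $D_I$ and $D_J$ have no common black vertex, then $\Gamma_I$ commutes with $\Gamma_J$.

{\rm(c).} The homomorphism onto $\Gamma_I$ preserves the winding numbers whose indices lie in $I$. All other winding numbers vanish on $\Gamma_I$.
\end{lemma}

\begin{proof}
(a). The functor $\Pi_I\to\Pi$ factors through $\Pi_J$.

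(b). It suffices to check generators, for all decompositions of $D_I$ and of $D_J$. Clicks in $D_I$ and in $D_J$ commute in $G$, since they take place in disks with disjoint interiors. A click in one subdisk commutes with a loop in the other by (R2). Loops in different subdisks commute by (R1).

(c). The group of endomorphisms of $d|D_I$ is generated by the loops $g_l$ with $l\in I$ and by the endomorphisms in $G_I$. On $g_l$ we have $\lambda_l=1$, and the other winding numbers vanish. On an endomorphism in $G$ all $\lambda_i$ vanish, because it is represented in $X_+$, and the $\lambda_{ij}$ are the linking numbers of the pure braid. For an endomorphism in $G_I$ that braid takes place in $D_I$.
\end{proof}

\section{Three regions}\label{three}

\subsection{Introduction}

In this section $p=3$ and $d$ is the standard fan of example~\ref{fan}. We shall find four commuting independent elements of $\Pi(d,d)$. We write $x,y,z$ for the loops of $R_1,R_2,R_3$, and put
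\[ b=xy,\qquad w=xyz,\qquad k=k_2,\qquad N=k_1+k+1. \]
The supports of the three regions are the intervals
\[ [0,k_1],\qquad[k_1,N-1],\qquad[N-1,n-1]. \]

Let $H$ be the subgroup generated by $y$ and $w$. The plan is to show that $H$ is centralised by a full turn and contains two commuting independent elements. The central element $\zeta$ will be the fourth.

\subsection{Rotating the first arc}

\begin{lemma}\label{first}
The loop $z$ commutes with each of
\[ b^jxb^{-j}\quad(0\leq j<k),\qquad b^{k+1}yb^{-k-1},\qquad b^{-1}yb. \]
\end{lemma}

\begin{proof}
Rotate the arc between $R_1$ and $R_2$ through $-2j$ clicks, where $j\in\zz$. By (\ref{click}) the loops of the new decomposition are transported to
\[ b^jxb^{-j},\qquad b^jyb^{-j},\qquad z. \]
The black vertices of $R_1\cup R_2$ are $0,\ldots,N-1$. The new supports of $R_1$ and $R_2$ are
\[ [j,\,k_1+j]\quad\text{and}\quad[k_1+j,\,N-1+j], \]
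both read modulo $N$. A region among these two is apart from $R_3$ precisely when its support misses $N-1=k_1+k$.

For $0\leq j<k$ the first support misses $N-1$. For $j=k+1$ the second support is $[0,k]$, and for $j=-1$ it is $[k_1-1,N-2]$. Both miss $N-1$ because $k_1\geq1$. Now apply (R1).
\end{proof}

\subsection{Rotating the second arc}

Put $x'=w^{-1}xw=(yz)^{-1}x(yz)$, so that
\begin{equation}\label{product}
w=yzx'.
\end{equation}

\begin{lemma}\label{second}
{\rm(a).} The elements $x'$ and $y$ commute.

{\rm(b).} There is an $s\in\Pi(d,d)$ which commutes with $H$, such that $\lambda_{13}(s)=\pm1$ and all other winding numbers of $s$ are zero.
\end{lemma}

\begin{proof}
Starting from $d$, give the arc between $R_1$ and $R_2$ one click. The supports of $R_2$ and $R_3$ stay the same. The region $R_1$ now has support $\{N-1,0,\ldots,k_1-1\}$, and its loop is transported to $y^{-1}xy$. The other arc, which joins $N-1$ to the white vertex between $n-1$ and $0$, now has $R_1$ for its upper region and $R_3$ for its lower region.

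Give this other arc one click, and call the result $d'$. The supports of $R_2$ and $R_3$ again stay the same. The support of $R_1$ becomes $\{n-1,0,\ldots,k_1-1\}$. The loops of $R_1,R_2,R_3$ in $d'$ are transported to $x',y,z$. Since $k_3\geq1$, the regions $R_1$ and $R_2$ of $d'$ are apart. This proves (a).

In $d'$ the arc just rotated has upper region $R_3$ and lower region $R_1$. Let $s$ be its full turn, transported to $d$. By (\ref{click}), $s$ commutes with $y$ and with $zx'$. These generate $H$ by (\ref{product}). Moreover $s$ lies in $G$ and is conjugate to a Dehn twist about a curve enclosing only $c_1$ and $c_3$. This gives its winding numbers.
\end{proof}

\subsection{Four commuting elements}

Define
\[ q=x^{-1}yx,\qquad u=q^k\,y\,q^{-k},\qquad h=z\,q^k\,x'\,q^{-k}. \]

\begin{lemma}\label{uh}
The elements $u$ and $h$ commute.
\end{lemma}

\begin{proof}
By lemma~\ref{first}, $z$ commutes with
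\[ P=(b^{k-1}xb^{1-k})\cdots(bxb^{-1})\,x=b^k(b^{-1}x)^k=b^ky^{-k}, \]
and also with $b^{k+1}yb^{-k-1}$. So it commutes with
\[ P^{-1}\,b^{k+1}yb^{-k-1}\,P=y^k\,byb^{-1}\,y^{-k}=y^k\,xyx^{-1}\,y^{-k}. \]
It commutes with $x$ too, by the case $j=0$ of the same lemma. Hence it commutes with
\[ x^{-1}\,y^kxyx^{-1}y^{-k}\,x=q^kyq^{-k}=u. \]
By lemma~\ref{second}(a), $u$ also commutes with $q^kx'q^{-k}$. So $u$ commutes with both factors of $h$.
\end{proof}

\begin{lemma}\label{inH}
The elements $u$ and $h$ lie in $H$.
\end{lemma}

\begin{proof}
Put $y'=w^{-1}yw\in H$. As $z$ commutes with $b^{-1}yb$ by lemma~\ref{first}, we have
\[ y'=z^{-1}(b^{-1}yb)z=b^{-1}yb=y^{-1}qy. \]
Therefore $q=yy'y^{-1}\in H$, and so $u\in H$.

Conjugating the definition of $q$ by $w$ gives $x'^{-1}y'x'=w^{-1}qw\in H$. Since $x'$ commutes with $y$, it follows that
\[ x'^{-1}qx'=y\,(x'^{-1}y'x')\,y^{-1}\in H. \]
Finally $zx'=y^{-1}w\in H$ by (\ref{product}), whence
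\[ h=(zx')\,(x'^{-1}qx')^k\,q^{-k}\in H.\qedhere \]
\end{proof}

\begin{prop}\label{four}
If $p=3$, then $u,h,s,\zeta$ commute and are independent.
\end{prop}

\begin{proof}
They commute by lemmas~\ref{second}(b), \ref{uh} and \ref{inH}, and because $\zeta$ is central. The element $u$ is conjugate to $y$, and $h$ is the product of $z$ and a conjugate of $x$. So four of the winding numbers are as follows.
\[
\begin{array}{c|cccc}
 &\lambda_2&\lambda_1&\lambda_{13}&\lambda_{12}\\ \hline
u&1&0&0&0\\
h&0&1&0&0\\
s&0&0&\pm1&0\\
\zeta&n&n&1&1
\end{array}
\]
This matrix is non-singular.
\end{proof}

\section{The main result}\label{result}

\subsection{Introduction}

We return to arbitrary $\kappa$. We place copies of the previous calculation in subdisks of the standard fan, and add the central elements of a chain of larger subdisks.

\subsection{Abelian subgroups}

\begin{prop}\label{rank}
Let $p\geq3$ and $m=\lfloor(p+1)/4\rfloor$. Then $\pi_1X$ contains a free abelian group of rank $p+m$.
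\end{prop}

\begin{proof}
Let $d$ be the standard fan. Any set of consecutive regions forms a subdisk, and its decomposition is again a standard fan. Put
\[ I_r=\{4r-3,\,4r-2,\,4r-1\}\qquad(1\leq r\leq m). \]
By proposition~\ref{four} and lemma~\ref{sub}(c), each $\Gamma_{I_r}$ contains four commuting independent elements. Next put $J_l=\{1,\ldots,l\}$, for $l$ in the set
\[ Q=\{4r-1:2\leq r\leq m\}\cup\{l:4m\leq l\leq p\}, \]
and take the elements $\zeta_{J_l}$. Altogether we have
\[ 4m+(m-1)+(p-4m+1)=p+m \]
elements.

Any two of our subdisks are either nested or separated by a whole region of the fan. In the first case the larger one is some $D_{J_l}$. In the second case they have no common black vertex. So all these elements commute, by lemma~\ref{sub}(a) and (b).

Suppose that a product of powers of them has all winding numbers zero. If some $\zeta_{J_l}$ has a non-zero exponent, take the largest such $l$. As $l\geq4$, no $I_r$ contains both $1$ and $l$. By lemma~\ref{sub}(c), the winding number $\lambda_{1l}$ of the product is then the exponent of $\zeta_{J_l}$, a contradiction. So no $\zeta_{J_l}$ occurs. The winding numbers with indices in $I_r$ now show that the four exponents belonging to $I_r$ vanish, for every $r$.
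\end{proof}

\subsection{Asphericity}

We can now answer Salter's question.

\begin{theorem}\label{main}
Let $\kappa$ be a partition of $n-1$ with $p$ parts. Then $\Poly_n[\kappa]$ is a $K(\pi,1)$ if and only if $p\leq2$. If $p\geq3$, its fundamental group contains a free abelian group of rank $p+\lfloor(p+1)/4\rfloor$.
\end{theorem}

\begin{proof}
We may work with $X$. If $p=1$ then $X=\cc^*$. If $p\geq2$, the action of $\cc^*$ gives a homeomorphism
\begin{equation}\label{slice}
X\cong\cc^*\times X_1,\qquad X_1=\{(c,t)\in X:c_1-c_2=1\}.
\end{equation}
For $p=2$ the space $X_1$ is a plane minus a finite set. So $X$ is aspherical if $p\leq2$.

Let $p\geq3$. Proposition~\ref{rank} gives the subgroup $\zz^{p+m}$, with $m\geq1$. If $X$ were aspherical, the covering space belonging to this subgroup would be homotopy equivalent to a torus of dimension $p+m$. But it has no homology above dimension $p$, by lemma~\ref{basic}(a).
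\end{proof}

\section{Three critical points}\label{last}

The proof of theorem~\ref{main} does not say which higher homotopy group is non-zero. For three critical points we can tell.

\begin{coro}
If $\kappa$ has three parts, then $\pi_2\big(\Poly_n[\kappa]\big)\neq0$.
\end{coro}

\begin{proof}
The space $X_1$ in (\ref{slice}) is a smooth affine surface. So it is homotopy equivalent to a complex of dimension at most $2$. If its second homotopy group vanished, its universal cover would be acyclic, hence contractible, and $X$ would be aspherical.
\end{proof}

\begin{example}
The smallest case is $\kappa=(1,1,1)$, the quartics with four distinct roots and three distinct critical points. Write $f=z^4+\alpha z^2+\beta z+\gamma$. The corollary says that the complement in $\cc^3$ of the surface
\[ (8\alpha^3+27\beta^2)\cdot\operatorname{disc}(f)=0 \]
has non-zero second homotopy group. Removing either of the two components alone leaves an aspherical space.
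\end{example}

For $p\geq4$ we have not determined the first non-zero higher homotopy group. Nor have we determined the cohomological dimension of the fundamental group, for which theorem~\ref{main} only gives a lower bound.

\end{document}
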